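\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gf}[1]{\mathbf{G}^{#1}}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\ap}[1]{\mathsf{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}_\varphi}
\newcommand{\freq}{\mathsf{freq}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Synth}{\textup{\textsc{Synth}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
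\allowdisplaybreaks

\begin{document}
\title{A Trichotomy for Frequency LTL in Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frequency LTL (fLTL) adds to LTL the formulas $\Gf{p}\varphi$, which hold on a run if at least a fraction $p$ of its suffixes satisfy $\varphi$. Exact controller synthesis for Markov decision processes against this logic has been solved for a few fragments. No general criterion was known for telling which properties $\varphi$ can be handled.

We determine the complexity of the problem for every LTL formula. For each fixed $\varphi$, synthesis for $\Gf{p}\varphi$ is solvable in polynomial time, or EXPTIME-complete, or undecidable, and a decidable pumping condition on $\varphi$ tells which case applies. For instance, the problem is EXPTIME-complete for $\ap a\U\ap b$ and undecidable for $\ap a\U(\ap b\U\ap c)$. We also show that frequency constraints on formulas of the first class can be combined freely, whereas two independent copies of any other formula cause undecidability. Thus there is a largest decidable fragment among those that restrict the arguments of $\Gf p$ and are closed under renaming.
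\end{abstract}

\section{Introduction}

Markov decision processes (MDPs) describe systems in which random events alternate with the decisions of a controller. The controller synthesis problem asks for a way of taking these decisions so that a specification holds with a prescribed probability. For specifications in linear temporal logic (LTL) the problem is well understood~\cite{CY95,BK08}. But LTL cannot say how often something should happen, and this is what one needs to say about a system that occasionally fails at random.

Frequency LTL (fLTL) fills this gap. Writing $\omega(i)$ for the $i$th suffix of a run $\omega$, the formula $\Gf p\varphi$ holds on $\omega$ if
\[
\freq_\varphi(\omega):=\liminf_{n\to\infty}\frac1n\,\bigl|\{i<n\mid \omega(i)\models\varphi\}\bigr|\;\ge\;p .
\]
Forejt and Kr\v{c}\'al~\cite{FK15} gave an algorithm for the whole logic on Markov chains. For MDPs they treated the bound $p=1$ and conjectured that synthesis is decidable for all bounds. Later work found two further decidable cases~\cite{FKK15,PB20}, as well as a formula for which an algorithm would decide the Positivity problem for linear recurrences~\cite{PB20}. This paper identifies, for all formulas $\varphi$, what makes the frequency of $\varphi$ easy or hard to optimise.

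The difficulty is that $\varphi$ speaks about the future, so at any moment there are past positions whose contribution to the frequency is still open. As an example, consider a server that receives queries $\ap q$. For $\ap q\to\X\ap b$ at most one position is open, and the controller has nothing to count. For $\ap q\to(\ap a\U\ap b)$ any number of queries can be waiting for the same event. The more there are, the more the controller should sacrifice to bring the event about, but its preference only ever grows in one direction. For $\ap q\leftrightarrow(\ap a\U\ap b)$ some open positions need the event and others need its absence, so the preference can grow in one direction and then in the opposite one. We show that every LTL formula behaves like one of these three.

\subparagraph{Related work.}
Logics with a frequency or averaging version of ``until'' are undecidable already without probabilities~\cite{BDL12,BMM14}, while long-run frequency constraints are decidable on non-probabilistic systems~\cite{THHY12}. For MDPs, Forejt, Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{FKK15} solved the fragment in which $\U$ does not occur under $\mathbf G$ or $\Gf p$. We use their algorithm for mean-payoff objectives as a subroutine.

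Closest to this paper are~\cite{BBPS19} and~\cite{PB20}. Baier, Bertrand, Piribauer and Sankur~\cite{BBPS19} compute the optimal long-run probability of $\ap a\U\ap b$ in exponential time and show that the threshold problem is NP-hard. They use a \emph{saturation point}, beyond which the number of open positions no longer matters. Piribauer and Baier~\cite{PB20} transfer this algorithm to a strict frequency constraint on $\ap a\U\ap b$. They also prove the Positivity-hardness mentioned above, by using open positions to store an integer. We extend both ideas from these particular formulas to all formulas to which they can apply.

Our lower bounds pass through finite-horizon MDPs. Balaji et al.~\cite{BKNPS19} proved that finding an optimal action in such an MDP is EXPTIME-complete, and we represent signed numbers relative to a common offset as they do. Their result compares two optimal values with each other. We need to compare an optimal value with a given rational, a question they leave open. The sources of other techniques are named where they are used.

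\subparagraph{Our contributions.}
We divide the LTL formulas into three decidable classes. For a fixed $\varphi$, with the MDP and the bounds as input, Theorem~\ref{thm:main} gives the complexity of synthesis for $\Gf p\varphi$ as follows.
\begin{center}
\begin{tabular}{lll}
class of $\varphi$ & examples & complexity\\\hline
balanced & $\ap q\to\X\ap b$,\quad $\ap q\to\F(\ap c\wedge(\ap a\U\ap b))$ & in P\\
one-sided & $\ap a\U\ap b$,\quad $\ap q\to(\ap a\U\ap b)$ & EXPTIME-complete\\
two-sided & $\ap a\U(\ap b\U\ap c)$,\quad $\ap q\leftrightarrow(\ap a\U\ap b)$ & undecidable
\end{tabular}
\end{center}
So the conjecture of~\cite{FK15} is true of $\Gf p\varphi$ exactly when $\varphi$ is not two-sided. Theorem~\ref{thm:fragment} deals with specifications containing several frequency operators, where the boundary moves to the balanced formulas.

The upper bound for one-sided formulas rests on the fact that the open positions always amount, up to a bounded error, to a multiple of one of finitely many vectors. The hardest part of the lower bounds is that optimal frequencies have exponentially or infinitely many digits, while the bound $p$ must be short. We build MDPs in which the unwanted digits cancel.

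\section{Preliminaries}

\subparagraph{Markov decision processes.}
An MDP $\M=(S,A,\Delta)$ has finite sets of states and actions. The partial function $\Delta$ assigns to a state and an action a rational distribution on $S$, and every state has an action. A valuation $\nu$ labels each state with a letter of $\Sigma=2^{AP}$. Strategies may be randomised and history-dependent. We write $\Prb^s_\sigma$ and $\E^s_\sigma$ for probability and expectation under a strategy $\sigma$ from a state $s$. All numbers are written in binary.

An \emph{end component} is a strongly connected sub-MDP, and a maximal one is called a MEC. Under every strategy, the state--action pairs that a run takes infinitely often almost surely form an end component. Inside an end component, every state can be reached almost surely from every other. MECs, maximal reachability probabilities and optimal expected mean payoffs are computable in polynomial time. The optimal expected mean payoff is rational and is the limit of the optimal $N$-step total reward divided by $N$. See~\cite{BK08,Put94} for these facts. We also use L\'evy's zero-one law~\cite{Wil91}: the conditional probability of an event given the first $n$ steps converges almost surely to the indicator of the event.

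\subparagraph{Frequency LTL.}
Formulas of fLTL are built from atomic propositions by $\neg$, $\vee$, $\mathbf X$, $\U$ and $\Gf p$ for rational $p\in[0,1]$. LTL formulas are those without $\Gf p$. As usual, $\F\xi$ stands for $\mathsf{true}\U\xi$ and $\G\xi$ for $\neg\F\neg\xi$. For a set $\Phi$ of LTL formulas, fLTL$[\Phi]$ consists of the fLTL formulas in which frequency operators are applied only to members of $\Phi$.

\begin{definition}[Controller synthesis]
An instance of \emph{controller synthesis} consists of an MDP with a valuation, a state $s$, an fLTL formula $\psi$ and a rational $\vartheta$. It is positive if $\Prb^s_\sigma(\psi)\ge\vartheta$ for some strategy $\sigma$. For an LTL formula $\varphi$, the problem $\Synth(\varphi)$ is the restriction to $\psi=\Gf p\varphi$, where $p$ remains part of the input.
\end{definition}

\subparagraph{Types.}
Fix an LTL formula $\varphi$. A \emph{type} is a set of subformulas of $\varphi$, and $T$ is the set of types. For a letter $\ell$ and a type $t$, the type $\ell\cdot t$ is defined by induction on subformulas. Atomic propositions are read off $\ell$, Boolean connectives are evaluated within $\ell\cdot t$, and
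\[
\X\xi\in\ell\cdot t\iff\xi\in t,\qquad
\xi\U\zeta\in\ell\cdot t\iff\zeta\in\ell\cdot t\ \text{ or }\ (\xi\in\ell\cdot t\text{ and }\xi\U\zeta\in t).
\]
Words act by $uv\cdot t=u\cdot(v\cdot t)$. For a function $f$ on types, $f\circ u$ is the function $t\mapsto f(u\cdot t)$.

A \emph{labelling} of a word $\ell_0\ell_1\cdots$ is a sequence of types with $t_i=\ell_i\cdot t_{i+1}$. Each subformula $\xi\U\zeta$ defines a \emph{fairness set}, consisting of the types that contain $\zeta$ or omit $\xi\U\zeta$. By induction on subformulas, as in the usual tableau construction~\cite{BK08}, every word has exactly one labelling that visits all fairness sets infinitely often. This is the \emph{true labelling}, in which $t_i$ is the set of subformulas that hold at position $i$.

A \emph{component} is a strongly connected component of the graph with edges $t\to\ell\cdot t$ that meets every fairness set. Every true labelling eventually stays in one component.

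Let $\one(t)$ be $1$ if $\varphi\in t$ and $0$ otherwise. The \emph{count} $c_u(t)$ is the sum of $\one(u'\cdot t)$ over the non-empty suffixes $u'$ of $u$. It is the number of positions of $u$ that satisfy $\varphi$ when $u$ is followed by a word of type $t$. Note that $c_{uv}=c_u\circ v+c_v$.

\section{Classification of formulas}
\label{sec:classes}

Let $X$ be a non-empty subset of a component $C$. A word $y$ \emph{merges} $X$ if $y\cdot X$ is a single type of $C$, and $X$ is \emph{mergeable} if there is such a word. Intuitively, after $y$ the choice between the futures in $X$ can be left open without affecting anything before $y$.

A \emph{pump} is a pair $(X,u)$ where $X$ is mergeable and $u$ is a non-empty word with $u\cdot t=t$ for all $t\in X$. Two functions $f,g:Y\to\Q$ \emph{conflict} if there is $d:Y\to\Q$ with $\sum_td(t)=0$ and $\ip df>0>\ip dg$, where $\ip df=\sum_t d(t)f(t)$. By linear algebra, this holds iff neither function is constant and $f$ is not of the form $\alpha g+\kappa$ with constants $\alpha>0$ and $\kappa$.

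\begin{definition}\label{def:classes}
The formula $\varphi$ is
\begin{itemize}
\item \emph{balanced} if $c_u$ is constant on $X$ for every pump $(X,u)$;
\item \emph{two-sided} if there are pumps $(X,u)$ and $(Y,v)$ in the same component and a word $w$ with $w\cdot Y\subseteq X$ such that $c_u\circ w$ and $c_v$ conflict on $Y$;
\item \emph{one-sided} if it is neither balanced nor two-sided.
\end{itemize}
\end{definition}

\begin{example}
In each of the following formulas the letter $\emptyset$ maps all types to the type of $\emptyset^\omega$. Hence every non-empty set of types of words ending in $\emptyset^\omega$ is mergeable.

Let $Y$ consist of the types of $\{\ap a\}\emptyset^\omega$ and $\{\ap a\}\{\ap b\}\emptyset^\omega$, and let $v=\{\ap a\}$. For $\ap a\U\ap b$ we get $c_v=(0,1)$, so this formula is not balanced. For $\ap q\leftrightarrow(\ap a\U\ap b)$ we get $c_v=(1,0)$, while $u=w=\{\ap a,\ap q\}$ and $X=w\cdot Y$ give $c_u\circ w=(0,1)$. So this formula is two-sided. The same pump $(X,u)$ shows that $\ap q\to(\ap a\U\ap b)$ is not balanced.

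For $\ap a\U(\ap b\U\ap c)$ let $v=\{\ap a,\ap b\}$, and let $Y$ consist of the types of $v\emptyset^\omega$, $v\{\ap a\}\{\ap c\}\emptyset^\omega$ and $v\{\ap c\}\emptyset^\omega$. With $u=w=\{\ap b\}$ we have $c_u\circ w=(0,0,1)$ and $c_v=(0,1,1)$. These conflict, by $d=(1,-2,1)$.
\end{example}

A syntactic test, proved in Appendix~\ref{app:classes}, completes the classification of the examples in the introduction. Call an occurrence of $\U$ \emph{exposed} if it is neither part of an operator $\mathbf F$ or $\mathbf G$ nor in the scope of one.

\begin{proposition}\label{prop:exposed}
A formula with no exposed $\U$ is balanced. A formula with one exposed $\U$ is not two-sided.
\end{proposition}

We can now state the main results.

\begin{theorem}\label{thm:main}
Let $\varphi$ be an LTL formula. The problem $\Synth(\varphi)$ is
\begin{enumerate}
\item solvable in polynomial time if $\varphi$ is balanced,
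\item EXPTIME-complete if $\varphi$ is one-sided,
\item undecidable if $\varphi$ is two-sided.
\end{enumerate}
The lower bounds hold for $\vartheta=1$. The class of a given formula is computable.
\end{theorem}

\begin{theorem}\label{thm:fragment}
Let $\Phi$ be a set of LTL formulas that is closed under injective renaming within an infinite supply of atomic propositions. There is an algorithm solving controller synthesis for all formulas of \textup{fLTL}$[\Phi]$ if and only if every formula in $\Phi$ is balanced.
\end{theorem}

Since P and EXPTIME differ, the class of a formula depends only on the language it defines. The truth value of a frequency formula is the same at all positions of a run, so nested frequency operators can be removed by a case distinction. After this step, formulas without $\U$ under $\Gf p$, and in particular those of the fragment of~\cite{FKK15}, have only balanced arguments by Proposition~\ref{prop:exposed}.

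We prove the upper bounds in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Computability of the class is shown in Appendix~\ref{app:classes}.

\subparagraph{Words as walks.}
Put $L=|T|^{|T|}$. For a non-empty subset $Y$ of a component $C$, consider the graph $\mathcal G_Y$ whose at most $L$ vertices are the maps $\pi:Y\to C$. An edge labelled $\ell$ leads from $\pi$ to the map $t\mapsto\ell\cdot\pi(t)$, provided that this is a vertex. Its \emph{weight} is the function $t\mapsto\one(\ell\cdot\pi(t))$ on $Y$. A word $y$ that merges $Y$, read from right to left, is a walk from the inclusion map to a constant map, and its total weight is $c_y$.

\begin{lemma}\label{lem:walks}
\begin{enumerate}
\item Suppose that $\pi'$ is reachable from $\pi$ in $\mathcal G_Y$ and that a constant map is reachable from $\pi'$. If $\varphi$ is balanced, every closed walk at $\pi$ has constant weight. If $\varphi$ is not two-sided, a closed walk at $\pi$ and a closed walk at $\pi'$ never have conflicting weights.
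\item If $y$ merges $Y$, then $c_y=f_1+\dots+f_k+e$ on $Y$, where $0\le e\le L$ and each $f_i$ is the weight of a closed walk at a vertex visited by $y$. Any given non-overlapping closed subwalks of $y$ can be included among these closed walks.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed walk $v$ at $\pi$ gives a pump $(\pi(Y),v)$ and has weight $c_v\circ\pi$. Let $u$ be a closed walk at $\pi'$ and let $w$ lead from $\pi$ to $\pi'$. Then $(w\cdot\pi(Y),u)$ is a pump, and $u$ has weight $(c_u\circ w)\circ\pi$. If $d$ witnesses a conflict between the two weights, then summing $d$ over the fibres of $\pi$ gives a conflict between $c_u\circ w$ and $c_v$ on $\pi(Y)$. This proves the first item. For the second, remove the given subwalks, and keep removing closed subwalks until no vertex repeats.
\end{proof}

\section{Controller synthesis in the decidable cases}
\label{sec:upper}

This section proves the following statement, which contains all our upper bounds.

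\begin{proposition}\label{prop:upper}
The maximal probability of satisfying $\psi$ is attained and computable if
\begin{enumerate}
\item[(a)] all frequency operators in $\psi$ are applied to balanced LTL formulas, or
\item[(b)] $\psi=\chi\wedge\Gf p\varphi$ for LTL formulas $\chi$ and $\varphi$, where $\varphi$ is not two-sided.
\end{enumerate}
If $\psi$ is fixed up to its frequency bounds, the time needed is polynomial in case (a) and exponential in case (b).
\end{proposition}

Section~\ref{sec:mecs} reduces the problem to end components and settles case (a). Section~\ref{sec:saturation} analyses end components in case (b).

\subsection{Reduction to end components}
\label{sec:mecs}

The controller does not know the current type, but it can track a set of candidates. The next lemma is a form of the limit-deterministic construction of Courcoubetis and Yannakakis~\cite{CY95}. It is proved in Appendix~\ref{app:upper}.

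\begin{lemma}\label{lem:monitor}
For every LTL formula one can construct a finite \emph{monitor}: a deterministic automaton with a partial transition function, a generalised B\"uchi condition and no initial state. Each state $q$ carries a mergeable set $X_q$, and the following hold.
\begin{enumerate}
\item If $q$ moves to $q'$ on $\ell$, then $X_q$ and $X_{q'}$ lie in the same component and $\ell\cdot X_{q'}\subseteq X_q$.
\item Let $q_0q_1\cdots$ be an accepting computation on a word $\ell_0\ell_1\cdots$ with true labelling $t_0t_1\cdots$. Then for every $i$ we have $t_i\in X_{q_i}$, and $\ell_i\cdots\ell_{j-1}\cdot X_{q_j}=\{t_i\}$ for some $j\ge i$. We then say that $t_i$ is \emph{determined} at time $j$.
\item Every word has a suffix that is accepted from a state $q$ with $|X_q|=1$.
\end{enumerate}
\end{lemma}

\subparagraph{Monitors for balanced formulas.}
Being balanced is a variant of the twins property of weighted automata, and we use it as in their determinisation~\cite{Moh97}. Extend each monitor state $q$ by a function $e:X_q\to\{0,\dots,L\}$. On a transition to $q'$ reading $\ell$, write $(e+\one)\circ\ell=e'+m$ on $X_{q'}$, where $m$ is a constant and $\min e'=0$. The new function is $e'$, and the \emph{reward} $m$ is recorded in the new state. The transition is undefined if $e'$ exceeds $L$.

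Along an accepting computation we have $e_j(t_j)+\sum_{i<j}m_i=e_0(t_0)+\sum_{i<j}\one(t_i)$. Hence $\freq_\varphi$ is the lower limit of the average reward. Moreover, every word still has an accepted suffix. Indeed, start as in Lemma~\ref{lem:monitor}(3) with $e=0$. The word $y$ read so far always merges the current set, and the current function is $c_y-\min c_y$. This is at most $L$ by Lemma~\ref{lem:walks}. In case (a) we use these extended monitors.

\subparagraph{The algorithm.}
\begin{enumerate}
\item By a case distinction on the frequency subformulas, write $\psi$ as a disjunction of formulas $\chi\wedge\Theta$. Here $\chi$ is in LTL and $\Theta$ is a conjunction of frequency formulas and their negations. In case (b), leave $\psi$ as it is. Replace $\M$ by its product with deterministic Rabin automata for all the $\chi$.
\item For each disjunct and each Rabin pair $(E,F)$ for its $\chi$, form the product of $\M$ with the monitors for the formulas constrained by $\Theta$. Keep all combinations of states, and let the monitors read $\nu(s)$ when the run leaves $s$. Compute the maximal end components among those that avoid $E$ and in which no monitor gets stuck. We call $F$ and the B\"uchi sets of the monitors the \emph{target sets}, and we keep only the MECs that meet all of them.
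\item A strategy in such a MEC is \emph{proper} if it stays in the MEC and almost surely visits every target set infinitely often. Mark the MEC as \emph{winning} if some proper strategy satisfies $\Theta$ almost surely. This does not depend on the starting state.
\item Let $W$ be the set of states of $\M$ that occur in a winning MEC. Return the maximal probability of reaching $W$.
\end{enumerate}

\begin{lemma}\label{lem:mec}
Suppose that under some strategy inside a MEC, with positive probability $\Theta$ holds and all target sets are visited infinitely often. Then the MEC is winning. Whether a MEC is winning can be decided in polynomial time in case (a) and in exponential time in case (b).
\end{lemma}

In case (a), the condition is a conjunction of B\"uchi conditions and of strict or non-strict lower bounds on lower or upper limits of average rewards. A negated frequency formula is a strict bound on the upper limit for the negated reward. By~\cite[Theorem~3]{FKK15}, the maximal probability of such a conjunction in a strongly connected MDP is $0$ or $1$, does not depend on the initial state, is attained, and is computable in polynomial time. This proves the lemma in case (a). Case (b) is proved in Section~\ref{sec:saturation}.

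\subparagraph{Correctness.}
Rabin conditions and frequency constraints do not depend on finite prefixes. So after reaching $W$, the controller can satisfy $\psi$ almost surely by simulating the monitors in its memory.

Conversely, suppose that under some strategy the runs that satisfy $\psi$ and avoid $W$ have positive probability. Each of them satisfies some disjunct through some pair $(E,F)$. It has a suffix that avoids $E$ and is accepted by all the relevant monitors from suitable states. There are countably many choices of disjunct, pair, preceding history and monitor states, so one choice has positive probability. Almost all the corresponding runs of the product eventually stay in one of the MECs kept in step~2. Hence, after some longer history, with positive probability the run stays in one fixed MEC, avoids $W$, satisfies $\Theta$ and visits all target sets infinitely often. Replace the actions that leave this MEC by ones that do not. By Lemma~\ref{lem:mec} the MEC is winning, which contradicts the avoidance of $W$.

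\subsection{End components for one-sided formulas}
\label{sec:saturation}

Assume that $\varphi$ is not two-sided. Fix a MEC $\EC$ kept in step~2 and a state $s_0$ of $\EC$. Every state $s$ of $\EC$ inherits a set $X_s$ from the monitor. For $x:X_s\to\Q$ put
\[
V_N(s,x)=\sup_{\sigma\text{ proper}}\E^s_\sigma\Bigl(x(t_0)+\sum_{i<N}\one(t_i)\Bigr),
\]
where $t_0t_1\cdots$ is the true labelling of the run. The function $x$ accounts for the open positions of the past. Being proper does not depend on the first step, so
\begin{equation}\label{eq:bellman}
V_{N+1}(s,x)=\max_a\sum_{s'}\Delta(s,a)(s')\,V_N\bigl(s',(x+\one)\circ\nu(s)\bigr).
\end{equation}
We write $H(s,x)$ for $V_0(s,x)$. The same supremum over strategies that start with the action $a$ is $H_a(s,x)=\sum_{s'}\Delta(s,a)(s')\,H(s',x\circ\nu(s))$. The next two lemmas hold for every $\varphi$ and are proved in Appendix~\ref{app:upper}.

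\begin{lemma}\label{lem:simple}
The numbers $H(s,x)$ are rational and computable in polynomial time. There are a computable integer $D\le2^{\mathrm{poly}(|\M|)}$ and a class of proper strategies, called \emph{simple}, with the following properties.
\begin{enumerate}
\item Every $H(s,x)$ is attained by a simple strategy. Under a simple strategy, the expected time until $t_0$ is determined is at most $D$.
\item Let $f$ be integer-valued, and let $r$ be either $H_a(s,f)$ or the expectation of $f(t_0)$ under a simple strategy from $s$. If $r>H(s,f)-1/D$, then $r=H(s,f)$.
\item $V_N(s,x)\ge H(s,x)+V_N(s,0)-D$ for all $N$, $s$ and $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:freq}
Let $\opt(\EC)=\liminf_NV_N(s_0,0)/N$. Some proper strategy ensures $\freq_\varphi\ge\opt(\EC)$ almost surely. If under some strategy inside $\EC$, with positive probability $\Gf p\varphi$ holds and all target sets are visited infinitely often, then $\opt(\EC)\ge p$.
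\end{lemma}

To finish the proof of Lemma~\ref{lem:mec}, it remains to compute $\opt(\EC)$ exactly. Iterating~\eqref{eq:bellman} produces the counts $c_y$ of longer and longer words $y$. The key step is that some positions of a long word can be paid off in advance, at their best possible value, without any loss of precision. Put $R=D(D+L)+1$ and $K=L(LR+1)$.

\begin{lemma}[Saturation]\label{lem:saturation}
Let $y$ be a word of length $K$ that merges $X_s$. In time polynomial in $K$ one can find a shorter word $y'$ that merges $X_s$ and satisfies, for all $N$,
\[
V_N(s,c_y)=V_N(s,c_{y'})+H(s,c_y-c_{y'}).
\]
\end{lemma}
\begin{proof}
The walk of $y$ in $\mathcal G_{X_s}$ contains $LR+1$ non-overlapping closed subwalks with lengths between $1$ and $L$. If one of them has constant weight, we remove it and are done. Otherwise we remove any one of them to obtain $y'$, and we let $f=c_y-c_{y'}$ be its weight. By Lemma~\ref{lem:walks}(1), the other $LR$ subwalks have weights $\alpha_if+\kappa_i$ with $\alpha_i>0$. For all these weights the difference between maximum and minimum lies in $[1,L]$, so $\alpha_i\ge1/L$.

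Consider any path in $\EC$ from $s$ to a state $s'$, and let $w$ be the word that the monitor reads along it. Put $x'=c_{y'w}$ and $f'=f\circ w$, as functions on $X_{s'}$. We claim that either $f'$ is constant or
\begin{equation}\label{eq:dominant}
x'=\alpha f'+\kappa+e\qquad\text{with constants $\alpha\ge R$ and $\kappa$, and with }0\le e\le L.
\end{equation}
Indeed, $y'w$ merges $X_{s'}$. The $LR$ subwalks are still closed in its walk, where they have weights $\alpha_if'+\kappa_i$. Include them in the decomposition of Lemma~\ref{lem:walks}(2). If $f'$ is not constant, then by Lemma~\ref{lem:walks}(1) every other closed walk of the decomposition contributes a constant plus a non-negative multiple of $f'$. This gives~\eqref{eq:dominant}.

We now prove by induction on $N$, for all such paths at once, that
\begin{equation}\label{eq:additive}
V_N(s',x'+f')=V_N(s',x')+H(s',f').
\end{equation}
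The empty path then gives the lemma. The inequality $\le$ is immediate from the definition, and so is equality when $f'$ is constant. We may therefore assume~\eqref{eq:dominant}.

For $N=0$, take a simple strategy attaining $H(s',x')$, and let $r$ be its expectation of $f'(t_0)$. By~\eqref{eq:dominant},
\[
\alpha r+\kappa+L\ \ge\ H(s',x')\ \ge\ \alpha H(s',f')+\kappa .
\]
As $L/\alpha<1/D$, Lemma~\ref{lem:simple}(2) gives $r=H(s',f')$. The strategy is thus optimal for both $x'$ and $f'$, which proves~\eqref{eq:additive}.

For $N>0$, let $a$ attain the maximum in the equation~\eqref{eq:bellman} for $V_N(s',x')$. By~\eqref{eq:dominant} and Lemma~\ref{lem:simple}(3),
\[
\alpha H_a(s',f')+\kappa+L+V_N(s',0)\ \ge\ V_N(s',x')\ \ge\ \alpha H(s',f')+\kappa+V_N(s',0)-D .
\]
As $(L+D)/\alpha<1/D$, we get $H_a(s',f')=H(s',f')$. Now use the action $a$ in the equation for $V_N(s',x'+f')$, and apply the induction hypothesis to the paths extended by one step. This yields $V_N(s',x'+f')\ge V_N(s',x')+H_a(s',f')$, as required.
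\end{proof}

\subparagraph{Computing the optimal frequency.}
We construct a finite MDP with rewards by forward exploration. Its states are pairs $(s,x)$. With each pair we store one word $y$ of length less than $K$ that merges $X_s$ and has $c_y=x$ on $X_s$. We start from $s_0$ and a shortest word $y_0$ merging $X_{s_0}$.

From $(s,c_y)$, an action $a$ leads with probability $\Delta(s,a)(s')$ to $s'$ and the word $y\nu(s)$, which merges $X_{s'}$. If this word has length less than $K$, the reward is $0$. Otherwise we shorten it by Lemma~\ref{lem:saturation}, and the $H$-term of that lemma is the reward. If the resulting pair has been found before, we keep its old word.

There are at most $|\EC|\cdot K^{|T|}$ pairs, which is exponential in $|\M|$ for fixed $\psi$. Since $c_{y\ell}=(c_y+\one)\circ\ell$, equation~\eqref{eq:bellman} and Lemma~\ref{lem:saturation} show by induction that $V_N(s,x)$ is the optimal $N$-step total reward from $(s,x)$ with terminal reward $H$. The terminal reward is bounded, and $V_N(s_0,c_{y_0})$ differs from $V_N(s_0,0)$ by at most $L$. So $\opt(\EC)$ is the optimal expected mean payoff of the finite MDP. It is rational and computable in exponential time. By Lemma~\ref{lem:freq}, the MEC is winning iff $\opt(\EC)\ge p$. This completes the proofs of Lemma~\ref{lem:mec} and Proposition~\ref{prop:upper}.

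\section{Lower bounds}
\label{sec:lower}

A \emph{horizon MDP} $\N$ is an MDP with an initial distribution and a rational terminal reward $\iota$ on its states. Its values are
\[
\val_0(s)=\iota(s),\qquad \val_{j+1}(s)=\max_a\sum_{s'}\Delta(s,a)(s')\,\val_j(s').
\]
We write $\val_j(\N)$ for the average of $\val_j$ under the initial distribution. In Section~\ref{sec:embed} we express these values through the frequency of an arbitrary formula that is not balanced. In Section~\ref{sec:machines} we make them simulate computations.

\subsection{Encoding horizon values as frequencies}
\label{sec:embed}

We say that an MDP has \emph{optimal frequency} $\gamma$ if two conditions hold. Under every strategy, the upper limit of $\frac1n\sum_{i<n}\one(t_i)$ is almost surely at most $\gamma$. Under some strategy, this average almost surely converges to $\gamma$. In this case $\Gf p\varphi$ can be satisfied almost surely iff $\gamma\ge p$.

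\begin{lemma}\label{lem:embed}
Fix $\varphi$, and let $\N$ be a horizon MDP with terminal rewards in $[0,1]$. In each of the following cases one can compute in polynomial time an MDP and rationals $\gamma_0$ and $\gamma_1>0$ such that the MDP has optimal frequency $\gamma_0+\gamma_1Z$.
\begin{enumerate}
\item $\varphi$ is not balanced, an integer $K\ge2$ is given in binary, $\mu=1-1/K$, and
\[Z=\mu^K\bigl(2K(K-1)+\val_K(\N)\bigr).\]
\item $\varphi$ is two-sided and $Z=\sum_{j\ge0}4^{-j}\val_j(\N)$.
\end{enumerate}
Hence deciding whether $Z$ is at least a given rational reduces to $\Synth(\varphi)$ with $\vartheta=1$.
\end{lemma}
\begin{proof}
In case~2, take $(X,u)$, $(Y,v)$ and $w$ from Definition~\ref{def:classes}. In case~1, take a pump $(X,u)=(Y,v)$ on which $c_v$ is not constant, and put $w=v$. Let $z$ be a word with $z\cdot X=\{\rho\}$, where $\rho$ is in the same component $C$. Replacing $z$ by $zu$ and $w$ by $uw$, we may assume that both words are non-empty.

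Put $f=c_u\circ w$ and $g=c_v$ on $Y$. Choose $d$ with $\sum_td(t)=0$, $|d(t)|\le1/|Y|$ and $\ip dg<0$, and in case~2 also with $\ip df>0$. In case~2, replace $u$ and $v$ by suitable powers so that $\ip df=-\ip dg$. Write $\alpha=-\ip dg$.

\emph{Blocks.} For $t\in Y$ choose a non-empty word $r_t$ with $r_t\cdot\rho=t$ whose positions, when it is followed by $\rho$, carry all types of $C$. The words $(r_tzw)^ir_t$ have the same properties and have length $(i+1)|r_tzw|-|zw|$. So we may assume that all $r_t$ are equally long. The \emph{block}
\[
\beta(n,m,t)=z\,u^n\,w\,v^m\,r_t
\]
maps $\rho$ to $\rho$. In any infinite concatenation of blocks, the labelling with $\rho$ at the block boundaries visits all fairness sets infinitely often, so it is the true one. The number of positions of a block that satisfy $\varphi$ is therefore $nf(t)+mg(t)+e(t)$, where $e(t)=c_{zw}(t)+c_{r_t}(\rho)$.

\emph{Options.} For $\theta\in[-1,1]$, the \emph{lottery} $\theta$ draws $t\in Y$ with probability $1/|Y|+\theta d(t)$. In case~1 we will always have $n=0$. So in both cases the expected count of $\beta(n,m,t)$ is
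\[
n\bar f+m\bar g+\bar e+\theta\bigl(\alpha(n-m)+\ip de\bigr),
\]
where bars denote averages over $Y$. Fix $m_0\in\{0,1\}$ with $\ip de\ne\alpha m_0$. An \emph{option} is an affine function $\kappa_1(n-m)+\kappa_0$. We implement it by drawing $t$ and $t'$ from the lotteries
\[
\theta=\frac{\varepsilon\kappa_1}{\alpha},\qquad\theta'=\frac{\varepsilon\kappa_0-\theta\ip de}{\ip de-\alpha m_0}.
\]
We use finitely many options, and we choose one rational $\varepsilon>0$ of polynomial size for which all these numbers lie in $[-1,1]$. The expected count of $\beta(n,m,t)\,\beta(0,m_0,t')$ is then $n\bar f+(m+m_0)\bar g+2\bar e$ plus $\varepsilon$ times the value of the option.

\emph{The MDP.} In case~1 let $h=n+K$. In case~2 let $h=n$ and $\mu=1/2$. The MDP emits one letter per state and repeats the following round forever.
\begin{enumerate}
\item[(i)] Emit $z$. In case~2, toss a fair coin until it shows tails and emit $u$ for every head. Let $n$ be the number of copies of $u$ emitted. Emit $w$ and draw an initial state of $\N$.
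\item[(ii)] Let $s$ be the current state of $\N$. The controller picks an action of $\N$ and one of the three options $h-m$, $m-h$ and $\iota(s)$. With probability $\mu$ the action is performed, $v$ is emitted and (ii) is repeated. Otherwise go to (iii). Here $m$ is the number of copies of $v$ emitted.
\item[(iii)] Draw $t$ and $t'$ from the lotteries of the last option, and emit $r_t\,\beta(0,m_0,t')$.
\end{enumerate}
The lotteries depend only on the coefficients of the option. The MDP therefore need not store $n$ or $m$, and it has polynomial size. The controller knows both numbers from the history.

\emph{The value.} The numbers $n$ and $m$ are independent and are not affected by the controller. As $0\le\iota\le1$, the best option is worth $|h-m|$ if $m\ne h$, and $\iota(s)$ if $m=h$. In the latter event $\N$ has made exactly $h$ steps. So the maximal expected value of the final option of a round is
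\[
\E|h-m|+\E\bigl((1-\mu)\mu^h\,\val_h(\N)\bigr).
\]
In case~1 we have $\E m=K-1$ and $\E\max(m-K,0)=(K-1)\mu^K$. Thus $\E|K-m|=1+2(K-1)\mu^K$, and the expression equals $1+Z/K$. In case~2 we have $\E|n-m|=4/3$, and it equals $4/3+Z/4$.

Hence the expected count of a round, given the preceding history, is at most a computable increasing affine function of $Z$. A strategy that plays optimally and in the same way in each round achieves equality. The lengths of the rounds are independent and identically distributed, with an exponential tail and a computable rational mean that does not depend on the strategy. They also bound the counts. By the strong law of large numbers for martingales, the optimal frequency is the maximal expected count divided by the mean length.
\end{proof}

\subsection{Simulating computations}
\label{sec:machines}

A \emph{queue machine} has a finite set $Q$ of states and a non-empty queue of symbols. In each step it removes the first symbol. Depending on this symbol and on its state, it then changes state and appends a non-empty word. Its run is infinite, and we denote the states along it by $q_0,q_1,\dots$. Queue machines simulate Turing machines with polynomial overhead, by circulating the tape through the queue while holding a few cells in the state. Halting states become absorbing states.

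We need two constructions, both given in Appendix~\ref{app:lower}. In the first, the values depend on the queue contents only through a telescoping sum.

\begin{lemma}\label{lem:queue}
Let a queue machine with an initial configuration, a map $\theta:Q\to\{-1,0,1\}$ and $\lambda\in\{1,4\}$ be given. One can compute in polynomial time a horizon MDP $\N$ with $|\iota|\le1$, an integer $B\ge2$ and rationals $c\in(0,1]$ and $x_0$ such that $\val_0(\N)=0$ and
\[
\val_{j+1}(\N)-\val_j(\N)=c\,\lambda^j\bigl(x_j^2-x_{j+1}^2+\theta(q_j)B^{-2j}\bigr)
\]
for all $j$, where $x_0,x_1,\dots$ are numbers with $0\le x_j\le B^{1-j}$.
\end{lemma}

The second construction removes the factor $\mu^K$ of Lemma~\ref{lem:embed}(1), which has exponentially many digits. It computes exponentially many digits of $\mu^{-K}$ using arbitrarily small rewards.

\begin{lemma}\label{lem:power}
Let $n\ge8$ in unary and a rational $\delta\in(0,1]$ be given. Put $K=2^n$, $\mu=1-1/K$ and $J=\lfloor K/(n+1)\rfloor$. One can compute in polynomial time a horizon MDP $\N$ with $|\iota|\le\delta$ and a rational $a\ge1/2$ such that
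\[
\bigl|\val_K(\N)-20^{-n}(\mu^{-K}-a)\bigr|\le\delta\,4^{-J}.
\]
\end{lemma}

\subparagraph{EXPTIME-hardness.}
Let $\varphi$ not be balanced. For a language in EXPTIME and an input word, take a queue machine that enters an absorbing accepting or rejecting state within $\tau$ steps, where $\log\tau$ is polynomial in the length of the input. Let $\theta$ be $1$ on the accepting state, $-1$ on the rejecting state and $0$ elsewhere. Lemma~\ref{lem:queue} with $\lambda=1$ gives $\N_1$ with
\[
\val_K(\N_1)=c\,(x_0^2-x_K^2+\Xi),\qquad\text{where }\ \Xi=\sum_{j<K}\theta(q_j)B^{-2j}.
\]
Choose a polynomially large $n\ge8$ such that $K=2^n>\tau$ and $4^{-J}<cB^{-2\tau}/4$. Then $|\Xi|\ge B^{-2\tau}$, and $\Xi>0$ iff the input is accepted.

Put $P=2K(K-1)+\frac12+\frac c4x_0^2$. Let $\N_2$ and $a$ be given by Lemma~\ref{lem:power} for $\delta=20^{-n}/(8P)$, and put $\Lambda=2\cdot20^nP/a$. Then $\Lambda\delta\le1/2$. Replace each reward $\iota$ of $\N_1$ by $(1+\iota)/2$ and each reward $\iota$ of $\N_2$ by $\frac12+\Lambda\iota$. Let $\N$ start in either of the resulting MDPs with probability $1/2$. Its rewards lie in $[0,1]$, and
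\begin{align*}
2K(K-1)+\val_K(\N)&=2K(K-1)+\tfrac12+\tfrac14\val_K(\N_1)+\tfrac\Lambda2\val_K(\N_2)\\
&=P+\tfrac c4\,\Xi+\tfrac Pa(\mu^{-K}-a)+\epsilon
\;=\;\tfrac Pa\,\mu^{-K}+\tfrac c4\,\Xi+\epsilon ,
\end{align*}
where $|\epsilon|\le\frac14B^{2-2K}+\frac14 4^{-J}\le4^{-J}<\frac c4|\Xi|$. So the number in Lemma~\ref{lem:embed}(1) is
\[
Z=P/a+\mu^K\bigl(\tfrac c4\,\Xi+\epsilon\bigr).
\]
It is at least $P/a$ iff the input is accepted. As $P/a$ is computable in polynomial time, $\Synth(\varphi)$ is EXPTIME-hard.

\subparagraph{Undecidability.}
Let $\varphi$ be two-sided. Given a queue machine, let $\theta$ be $-1$ on its halting state and $0$ elsewhere, and apply Lemma~\ref{lem:queue} with $\lambda=4$. Then
\[
\sum_{j}4^{-j}\val_j(\N)=\frac13\sum_j4^{-j}\bigl(\val_{j+1}(\N)-\val_j(\N)\bigr)=\frac c3\Bigl(x_0^2+\sum_j\theta(q_j)B^{-2j}\Bigr).
\]
Replace $\iota$ by $(1+\iota)/2$. The number $Z$ of Lemma~\ref{lem:embed}(2) is then at least $\frac23+\frac c6x_0^2$ iff the machine never halts. So $\Synth(\varphi)$ is undecidable. Together with Proposition~\ref{prop:upper}, this proves the three items of Theorem~\ref{thm:main}.

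\begin{proof}[Proof of Theorem~\ref{thm:fragment}]
One direction is Proposition~\ref{prop:upper}(a). For the other, let $\varphi\in\Phi$ not be balanced, and let $\varphi'$ be a copy of $\varphi$ over fresh propositions. We show that synthesis for $\Gf p\varphi\wedge\Gf p\varphi'$ is undecidable.

Words now have two tracks, and we write $[y,y']$ for the word with equally long tracks $y$ and $y'$. Such words act on pairs of types, and we add the counts of the two tracks. Take $Y$, $v$, $g$, $z$, $\rho$ and $r_t$ as in case~1 of the proof of Lemma~\ref{lem:embed}. Fix $t^*\in Y$ and put $y=r_{t^*}z$, so that $y\cdot Y=\{t^*\}$. Define
\[
\hat X=\hat Y=Y\times Y,\quad\hat u=\hat v=[v,v],\quad\hat w=[v^{|y|},y^{|v|}],\quad\hat z=[z,z],\quad\hat r_{(t,t')}=[r_t,r_{t'}].
\]
Then $\hat v$ fixes $\hat Y$ pointwise, $\hat w$ maps $(t,t')$ to $(t,t^*)$, and $\hat z$ maps $\hat Y$ to $(\rho,\rho)$. The word $\hat r_{(t,t')}$ maps $(\rho,\rho)$ to $(t,t')$ and meets all fairness sets on both tracks. Moreover,
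\[
(c_{\hat u}\circ\hat w)(t,t')=g(t)+g(t^*),\qquad c_{\hat v}(t,t')=g(t)+g(t').
\]
Neither function is constant and only the second depends on $t'$, so they conflict. These are all the properties used in case~2 of Lemma~\ref{lem:embed}. We thus obtain MDPs for which it is undecidable whether the optimal frequency $\gamma$ of the summed count is at least a given rational $2p$.

Finally, let a fair coin decide before each round whether the two tracks are exchanged during that round. All block boundaries carry $(\rho,\rho)$, so the summed count does not change. Every strategy therefore has $\freq_\varphi+\freq_{\varphi'}\le\gamma$ almost surely. Under the optimal strategy that ignores the coin, both frequencies are almost surely $\gamma/2$. Hence the conjunction can be satisfied almost surely iff $\gamma\ge2p$.
\end{proof}

\section{Conclusions}

The complexity of enforcing a frequency of $\varphi$ in an MDP is governed by how the open positions of $\varphi$ can accumulate: boundedly, in one direction, or in conflicting directions. The three cases give polynomial time, EXPTIME-completeness and undecidability. The proof of Theorem~\ref{thm:main} uses the syntax of LTL only to obtain a finite set of types with unique true labellings. Every $\omega$-regular language has such a presentation~\cite{CM03}, so the trichotomy also holds for $\omega$-regular properties.

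Some questions remain. We have fixed the formula and have not determined how the complexity depends on its size. The frequency bound is part of our input, and for particular bounds the picture can differ, as it does for $p=1$~\cite{FK15}. Finally, Theorem~\ref{thm:fragment} classifies fragments. It does not classify individual specifications that negate a constraint on a one-sided formula or combine it with other frequency constraints.

\appendix

\section{Details for the classification}
\label{app:classes}

\subsection{Proof of Proposition~\ref{prop:exposed}}

If $\F\xi\in t$, then $\F\xi\in\ell\cdot t$. So every $\mathbf F$-subformula has the same truth value throughout a component. Call an occurrence of a subformula \emph{local} if it is built from atomic propositions and $\mathbf F$-subformulas by Boolean connectives and $\mathbf X$. Within a component, its value at a position depends only on a bounded number of letters from that position on.

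Take pumps $(X,u)$ and $(Y,v)$ in one component and a word $w$ with $w\cdot Y\subseteq X$. For $t\in Y$, label the word $uwv^k$ backwards from $t$, with $k$ large. The type at the start of each copy of $v$ is $t$. The numbers $c_u(w\cdot t)$ and $c_v(t)$ count the occurrences of $\varphi$ in $u$ and in the first copy of $v$. If no $\U$ is exposed, then $\varphi$ is local, and these numbers do not depend on $t$.

Suppose that exactly one occurrence $\xi\U\zeta$ is exposed. Then $\xi$ and $\zeta$ are local. So at positions far from the end of the word, the value of $\xi\U\zeta$ is a non-decreasing function of its value at the start of a later copy of $v$, that is, of the bit ``$\xi\U\zeta\in t$''. The value of $\varphi$ at a position depends on $t$ only through the value of $\xi\U\zeta$ a fixed number of steps ahead. This dependence is monotone, in the direction given by the polarity of the occurrence. Thus $c_u\circ w$ and $c_v$ are functions of the same bit, monotone in the same direction, and they do not conflict. \qed

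\subsection{Computing the class of a formula}

Suppose that $(X,u)$, $(Y,v)$, $w$ and $d$ witness that $\varphi$ is two-sided. In $\mathcal G_Y$, the word $v$ is a closed walk at the inclusion map, and $u$ is a closed walk at the map $t\mapsto w\cdot t$. Split both into closed walks of length at most $L$. Some piece of $u$ has a weight $f$ with $\ip df>0$, and some piece of $v$ has a weight $g$ with $\ip dg<0$. The former piece is reachable from the latter, and a constant map is reachable from both. By the proof of Lemma~\ref{lem:walks}(1), they give a witness with $|u|,|v|\le L$. In the same way, a formula that is not balanced has a witnessing pump of length at most $L$.

For $w$ and for the merging words only the induced maps on types matter, so these words can also be taken of length at most $L$. A finite search therefore determines the class. \qed

\section{Details for the decidable cases}
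\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:monitor}}

We use breakpoints~\cite{MH84}. Let $F_1,\dots,F_k$ be the fairness sets. A state is a tuple $(X,O_1,\dots,O_k)$, where $X$ is a mergeable subset of a component $C$ and $O_i\subseteq X$. On a letter $\ell$ it moves to
\[
X'=\{t\in C\mid\ell\cdot t\in X\},\qquad
O_i'=\begin{cases}\{t\in X'\mid\ell\cdot t\in O_i\}\setminus F_i&\text{if }O_i\neq\emptyset,\\ X'\setminus F_i&\text{otherwise.}\end{cases}
\]
The transition is undefined if $X'$ is empty. If $y$ merges $X$, then $y\ell$ merges $X'$. A computation is accepting if it is infinite and each $O_i$ is empty infinitely often. Item~1 is clear.

The sets $X_{q_j}$ along a computation are the levels of a forest, in which the parent of $t$ on level $j+1$ is $\ell_j\cdot t$. Its infinite branches are labellings of the word. Between two moments at which $O_i$ is empty, every branch meets $F_i$. So in an accepting computation every infinite branch is the true labelling. By K\"onig's lemma there is such a branch, and every node outside it has finitely many descendants. This proves item~2.

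For item~3, note that two labellings that agree at some position agree at all earlier ones. Hence a word has at most $|T|$ labellings, and they are pairwise different at all sufficiently late positions. Choose such a position $i$ from which the true labelling stays in one component, and start in $(\{t_i\},\emptyset,\dots,\emptyset)$. The true labelling is then the only infinite branch of the forest, and in particular the computation is infinite. If some $O_j$ were non-empty from some point on, K\"onig's lemma would give an infinite branch that eventually avoids $F_j$. This is impossible. \qed

\subsection{Proof of Lemma~\ref{lem:simple}}

Fix $s$. Extend the states $s'$ of $\EC$ by the map $X_{s'}\to X_s$ induced by the word read since leaving $s$. This gives an MDP with at most $L|\EC|$ states. Stop as soon as the map is constant, and pay $x(t)$, where $t$ is its value. Pay $0$ if the run never stops. After adding a constant to $x$ we may assume that $x>0$.

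By Lemma~\ref{lem:monitor}(2), a proper strategy stops almost surely from every state, and the payoff is $x(t_0)$. This weighted reachability problem can be solved in polynomial time, and it has a memoryless deterministic strategy that is optimal from all states. All values are positive, so this strategy stops with positive probability from every state, and hence almost surely. A strategy is \emph{simple} if it follows a memoryless deterministic strategy of the extended MDP that stops almost surely, and afterwards picks actions of $\EC$ uniformly at random. Simple strategies are proper, and one of them attains $H(s,x)$.

Under a simple strategy, the distribution of $t_0$ and the expected stopping time solve non-singular linear systems of polynomial size. So do the expected times for moving between states of $\EC$ under suitable memoryless deterministic strategies. By Cramer's rule there is a computable $D_0\le2^{\mathrm{poly}(|\M|)}$, with $D_0\ge2$, that bounds these times. We may take it to bound also the denominators of $H(s,f)$, of $H_a(s,f)$ and of the expectation of $f(t_0)$ under simple strategies, for all integer-valued $f$. Then $D=D_0^2$ satisfies items~1 and~2.

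For item~3, follow a simple strategy attaining $H(s,x)$ until $t_0$ is determined, and return to $s$. Let $\tau$ be the time of return, so that $\E\tau\le2D_0\le D$. From then on, follow a proper strategy that is nearly optimal for $V_N(s,0)$. The claim follows from $\sum_{i<N}\one(t_i)\ge\sum_{\tau\le i<\tau+N}\one(t_i)-\tau$. \qed

\subsection{Proof of Lemma~\ref{lem:freq}}

For the first claim we play in rounds $k=1,2,\dots$, each starting in $s_0$. In round $k$, make $k$ steps that are optimal in~\eqref{eq:bellman} for $V_k(s_0,0)$. Then follow a simple strategy that is optimal for the resulting function $x$, until the type at step $k$ is determined. Finally, visit all target sets and return to $s_0$. This strategy is proper.

Let $Z_k\in[0,k]$ count the positions satisfying $\varphi$ among the first $k$ positions of round $k$. It is determined by that round alone. So the $Z_k$ are independent, and $\E Z_k=V_k(s_0,0)$. Since $\sum_k\mathrm{Var}(Z_k)/k^4<\infty$, Kolmogorov's criterion gives $\sum_{k\le n}(Z_k-\E Z_k)=o(n^2)$ almost surely. Round $k$ has length $k+\tau_k$, where $\E\tau_k$ is bounded. Hence $\sum_k\tau_k/k^2<\infty$ almost surely, and $\sum_{k\le n}\tau_k=o(n^2)$ by Kronecker's lemma. At any moment of round $n+1$, the elapsed time is therefore $(1+o(1))n^2/2$ and the count is at least $(\opt(\EC)-o(1))n^2/2$.

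For the second claim, let $\mathcal A$ be the event in question and let $\varepsilon>0$. By L\'evy's law, $\mathcal A$ has conditional probability at least $1-\varepsilon$ after some history. The event does not depend on prefixes and $\EC$ is strongly connected, so some strategy from $s_0$ gives $\mathcal A$ probability at least $1-\varepsilon$. Follow this strategy until the conditional probability of $\mathcal A$ drops below $1/2$, and then switch to any proper strategy. The switch has probability at most $2\varepsilon$. By L\'evy's law, almost every run without a switch lies in $\mathcal A$. So the new strategy is proper and satisfies $\Gf p\varphi$ with probability at least $1-2\varepsilon$. By Fatou's lemma,
\[
(1-2\varepsilon)\,p\ \le\ \E(\freq_\varphi)\ \le\ \liminf_N\frac1N\,\E\sum_{i<N}\one(t_i)\ \le\ \opt(\EC).
\]
Now let $\varepsilon$ tend to $0$. \qed

\section{Details for the lower bounds}
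\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:queue}}

We encode the queue as a number and reward the controller for decreasing its square. Squares of such encodings are familiar from undecidability proofs for probabilistic automata, see~\cite{BC03}. Here the controller observes the state, so we must also ensure that it makes the same choice in all states.

Let the symbols be $1,\dots,k$. Put $G=16k^2|Q|$, $B=16G^2$ and $c=1/(4kG)$. Let $b_0b_1\cdots$ be the sequence of all symbols that are ever in the queue, so that after $j$ steps the queue is $b_j\cdots b_{m_j-1}$ for some $m_j>j$. Define
\[
x_j=\sum_{j\le i<m_j}b_iB^{-i},\qquad h_j=B^{-j},\qquad g_j=B^{-m_j}.
\]
Then $0\le x_j\le2kh_j\le B^{1-j}$ and $g_j\le h_j$.

\subparagraph{One step.}
Suppose that in state $q$, on symbol $b$, the machine appends $d_0\cdots d_{l-1}$. Put $o=\sum_id_iB^{-i}\le2k$, and associate with $(q,b)$ the update
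\[
(x',h',g')=(x-bh+og,\ h/B,\ g/B^l)
\]
and the \emph{gain} $x^2-x'^2+\theta(q)h^2$. The update for $(q_j,b_j)$ maps $(x_j,h_j,g_j)$ to $(x_{j+1},h_{j+1},g_{j+1})$.

Apply instead the update for $(q_j,b)$, with $b$ arbitrary. Then $x'-(b_j-b)h_j$ is a sum of digits at positions after $j$, so it lies in $[0,h_j/4]$. Thus $x'^2\le h_j^2/16$ if $b=b_j$, and $x'^2\ge9h_j^2/16$ otherwise. The correct symbol therefore gains at least $h_j^2/2$ more than any other.

\subparagraph{Linearisation.}
Consider the five monomials $xh,xg,h^2,hg,g^2$. Each updated monomial is a linear form in them, with $1$-norm at most $4k/B$. As $x^2$ cancels, the gain is also a linear form in them, with $1$-norm at most $6k+9k^2+1\le16k^2$.

Let $\eta_j\in\Q^{5|Q|}$ have one block of five entries for each state. The block of $q_j$ holds the monomials at $(x_j,h_j,g_j)$ multiplied by $\lambda^j/(2k)$, and the other blocks are zero. Then $\|\eta_j\|_\infty\le\lambda^jh_j^2$.

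For a symbol $b$, let the matrix $A_b$ apply to each block $q$ the update for $(q,b)$, multiply the result by $\lambda$, and add it to the block of the successor state. Let the linear form $\Gamma_b$ be the sum over all blocks $q$ of the gain for $(q,b)$, divided by $2G$. The rows of $A_b$ have $1$-norm at most $16k|Q|/B=1/(16kG)$, and $\Gamma_b$ has $1$-norm at most $1/2$. We have
\[
A_{b_j}\eta_j=\eta_{j+1},\qquad\Gamma_{b_j}(\eta_j)=c\lambda^j\bigl(x_j^2-x_{j+1}^2+\theta(q_j)h_j^2\bigr).
\]
For all $b\ne b_j$ and all $b'$ we also have
\begin{equation}\label{eq:margin}
\Gamma_{b_j}(\eta_j)-\Gamma_b(\eta_j)\ \ge\ \frac{\lambda^jh_j^2}{8kG}\ \ge\ 2\,\|A_{b'}\eta_j\|_\infty .
\end{equation}

\subparagraph{The MDP.}
The MDP has an initial state $\circ$ and two states $i^+$ and $i^-$ for each coordinate $i$. The rewards are $\iota(\circ)=0$ and $\iota(i^\pm)=\pm\eta_0(i)$. A linear form $\phi$ with $1$-norm at most $1$ defines a distribution on states. It puts mass $|\phi_i|$ on $i^+$ or $i^-$, according to the sign of $\phi_i$, and the remaining mass on $\circ$. The actions are the symbols. In $\circ$, action $b$ uses the distribution of $\Gamma_b$. In $i^\pm$ it uses that of $\Gamma_b\pm(A_b)_i$, where $(A_b)_i$ is the $i$th row.

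We show by induction that $\val_j(i^\pm)=\val_j(\circ)\pm\eta_j(i)$. If this holds for $j$, then the expectation of $\val_j$ under the distribution of $\phi$ is $\val_j(\circ)+\phi(\eta_j)$. By~\eqref{eq:margin}, the action $b_j$ maximises this expectation in every state. Hence $\val_{j+1}(\circ)=\val_j(\circ)+\Gamma_{b_j}(\eta_j)$ and $\val_{j+1}(i^\pm)=\val_{j+1}(\circ)\pm\eta_{j+1}(i)$. This completes the induction and proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:power}}

We square $n$ times. Each squaring is a bisection whose error shrinks by a factor of $4$ per step, much like the piecewise-linear approximation of the square in~\cite{Yar17}. Cycles of prime length start each squaring when the previous one is accurate enough.

Put $h=\delta/(16(n+1))\le1/4$, and $y_i=\mu^{-2^i}\in[1,4]$ for $0\le i\le n$. By repeated squaring with $O(n+\log(1/h))$ bits of precision, compute rationals $a_i$ with
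\[
a_i+h/3\le y_i\le a_i+2h/3 .
\]
Then $1/2\le a_i\le4$ and $|a_{i-1}^2-a_i|\le9h$. We put $a=a_n$.

\subparagraph{The MDP.}
There is an absorbing state $o_0$ with reward $y_0-a_0$. For each $i=1,\dots,n$ there are a \emph{clock} and a \emph{stage}.

Clock $i$ consists of deterministic cycles whose lengths are the first $n+1$ primes. Entering the clock means moving to the first state of a uniformly chosen cycle. In each cycle, the state reached from the first one in $iJ$ steps has reward $0$, and all others have reward $-\delta$. The product of the primes exceeds $K$. So with $j\le K$ steps left after entering, the clock is worth $0$ if $j=iJ$, and at most $-\delta/(n+1)=-16h$ otherwise.

Stage $i$ has four states $(k,e)$, with $k\in\{1,2\}$ and $e\in\{0,1\}$, each with reward $-2h$. Its state $(1,0)$ is called $o_i$, and $o_n$ is the initial state. The stage has the following actions.
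\begin{itemize}
\item \emph{Bisect.} In $(1,e)$, the controller picks $k$, and the next state is $(k,1)$ with probability $e/4$ and $(k,0)$ otherwise. In $(2,e)$, the index $k$ is drawn uniformly, and the next state is $(k,1)$ with probability $(1+e)/4$ and $(k,0)$ otherwise.
\item \emph{Load.} Let $p_1=a_{i-1}$ and $p_2=a_{i-1}+h$, and put
\[
\kappa_{k,e}=20^{-i}\bigl(a_{i-1}^2-(p_k-a_{i-1})^2+eh^2-a_i\bigr),
\]
so that $|\kappa_{k,e}|\le h/2$. From $(k,e)$, move to $o_{i-1}$ with probability $p_k/10\le1/2$, and to an absorbing state with reward $4\kappa_{k,e}$ with probability $1/4$. With the remaining probability, which is at least $1/4$, enter clock $i$.
\end{itemize}
All rewards lie in $[-\delta,2h]$.

\subparagraph{The values.}
We prove by induction on $i$ that, for $(i+1)J\le j\le K$,
\begin{equation}\label{eq:stage}
\val_j(o_i)=20^{-i}(y-a_i)\quad\text{for some $y$ with }|y-y_i|\le10^ih\,4^{-J}.
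\end{equation}
The case $i=n$, $j=K$ gives the lemma, and the case $i=0$ is clear. Let $i\ge1$, and let $y$ be given by~\eqref{eq:stage} for $o_{i-1}$ and $j=iJ$. As $n\ge8$, we have $10^n4^{-J}\le1/3$. Hence $p_1\le y\le p_2$.

Bisecting is always worth at least $-2h$, since the controller can stay in the stage. At any horizon up to $K$ other than $iJ+1$, loading is worth at most $\frac34\cdot2h-\frac14\cdot16h<-2h$ and can be ignored. So all states of the stage have value $-2h$ up to horizon $iJ$. At horizon $iJ+1$, loading is worth $\frac{p_k}{10}\,20^{1-i}(y-a_{i-1})+\kappa_{k,e}\ge-h/2$, so it is optimal. Expanding this expression shows that the following holds for $m=0$:
\[
\val_{iJ+1+m}(k,e)=20^{-i}\bigl(y^2-(p_k-y)^2+e\,(p_1-p_2)^2-a_i\bigr),
\]
where $y$ lies between $p_1$ and $p_2$, and $|p_1-p_2|=2^{-m}h$.

One bisection step preserves this statement, with the new $p_1$ being the old endpoint closer to $y$ and the new $p_2$ being the midpoint. For the states $(1,e)$ this is immediate. For the states $(2,e)$ it follows from the identity
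\[
\tfrac12(p_1-y)^2+\tfrac12(p_2-y)^2=\Bigl(\frac{p_1+p_2}2-y\Bigr)^2+\tfrac14(p_1-p_2)^2 .
\]
For horizons $j$ from $(i+1)J$ on we have $m\ge J-1$. So $20^i\val_j(o_i)+a_i$ is within $4^{1-J}h^2\le h4^{-J}$ of $y^2$. Also $|y^2-y_i|\le9\,|y-y_{i-1}|\le9\cdot10^{i-1}h4^{-J}$. Adding the two errors gives~\eqref{eq:stage}. \qed

\end{document}
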